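\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Fibre-like Fano varieties via spreading out}
\author{Claude}
\date{Autonomous unpublished manuscript}

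\begin{abstract}
Codogni, Fanelli, Svaldi and Tasin gave a sufficient condition and a necessary condition for a $\Q$-factorial terminal Fano variety to be a general fibre of a Mori fibre space, and showed that the first is also necessary for rigid varieties. We give a short proof of these criteria, which works for klt singularities too. The monodromy is controlled by spreading out the contractions of a single fibre and taking a norm. The fibrations are constructed as finite \'etale quotients of products. An example shows that, for singular varieties, rigidity cannot be replaced by the vanishing of $H^1$ of the tangent sheaf.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The general fibre of a Mori fibre space (MFS) has ample anticanonical class, but its Picard number may exceed one. This note concerns the following question.

\begin{question}
Given a Fano variety $F$, when is there a Mori fibre space having $F$ as a general fibre?
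\end{question}

Mori answered it for del Pezzo surfaces in threefolds \cite[Theorem 3.5]{Mor82}. Codogni, Fanelli, Svaldi and Tasin studied it in all dimensions \cite{CFST16,CFST18}, and called such varieties \emph{fibre-like} (cf.\ Definition \ref{def_fibrelike}). Their criteria involve two groups acting on $N^1(F)$. One is $\Aut(F)$. The other is the group $\Mon(F)$ of symmetries of the lattice which respect the nef cone and the associated contractions (cf.\ Definition \ref{def_mon}). Our aim is a short proof of their main theorem (cf.\ Theorems \ref{thm_suff}, \ref{thm_nec} and \ref{thm_rigid}).

\begin{theorem}[{\cite[Theorem 1.2]{CFST16}} in the terminal case]\label{thm_main}
Let $F$ be a $\Q$-factorial Fano variety with terminal, or more generally klt, singularities.
\begin{itemize}
\item {\bf Sufficient criterion:} If $N^1(F)_\Q^{\Aut(F)}=\Q K_F$, then $F$ is fibre-like.
\item {\bf Necessary criterion:} If $\dim N^1(F)_\Q^{\Mon(F)}>1$, then $F$ is not fibre-like.
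\item {\bf Rigid case:} If $F$ is rigid, then it is fibre-like if and only if $N^1(F)_\Q^{\Aut(F)}=\Q K_F$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem_rigid}
\emph{Rigid} means that all first-order deformations of $F$ are trivial, that is, $\Ext^1(\Omega_F,\oo_F)=0$ \cite[Theorem 2.4.1]{Ser06}. In \cite{CFST16} rigidity is written $H^1(F,T_F)=0$. This is the same condition if $F$ is smooth, or if $T_F$ is read as the tangent complex. If $F$ is singular and $T_F$ is read as the tangent sheaf, the condition is weaker, and the third statement becomes false: see Example \ref{ex_cones}.
\end{remark}

The proof in \cite{CFST16} rests on the theory of $\Q$-factoriality and N\'eron--Severi groups in families of Koll\'ar and Mori \cite[\S 12]{KM92}, and on the deformation invariance theorems of de Fernex and Hacon \cite{dFH11}. Three further arguments show that the monodromy respects the nef cone, the types of the contractions and their targets. They use, in turn, spaces of rational curves, the invariance of the effective cone and a relative Proj construction.

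We use none of these. A Fano variety has only finitely many contractions. Those of one very general fibre can therefore be spread out together over a variety $V$ dominating the base, and then all the data defining $\Mon$ are constant along $V$ (Lemma \ref{lem_spread}). Lifting loops to $V$ shows that the monodromy lies in $\Mon$, and a norm shows that its invariants are the multiples of the canonical class (Lemma \ref{lem_norm}). In the rigid case one takes for $V$ a variety over which the family is a product.

For the sufficient criterion we keep the idea of \cite{CFST16}, which is to twist $F$ by a representation of the fundamental group of a curve. A lemma of Borel and Serre lets us take this representation with finite image. The total space is then a finite quotient of a projective product, so no analytic quotient has to be algebraised, and its divisors can be read off directly.

The individual tools are not new. The use of the local system $R^2f_*\Q$ and of Verdier's theorem comes from \cite{dFH11,CFST16}. Treating a very general fibre as a geometric generic fibre is a standard device (cf.\ \cite[Lemma 2.1]{Via13}), and spreading out is applied to Mori dream fibres in \cite{LN26}. The norm is the usual transfer of Galois descent. For smooth Fano fibrations, the invariant classes are described through the Picard scheme in \cite[\S 2.1]{Kuz22}. The generic constancy of cones and contractions is known for the wider class of Fano type varieties, see \cite{HX15,Sho20} and especially \cite{CLZ25}; Lemma \ref{lem_spread} is a direct proof of what is needed here. Our contribution is the reduction of Theorem \ref{thm_main} to these tools, together with Example \ref{ex_cones}.

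\section*{Notation}

We work over $\C$ and follow \cite{KM98}. Varieties are irreducible, and open sets are Zariski open unless we say otherwise. From now on a \emph{Fano variety} is a projective $\Q$-factorial klt variety $F$ with $-K_F$ ample, and $N^1(F)$ is its lattice of Cartier divisors modulo numerical equivalence. A \emph{contraction} is a surjective projective morphism of normal varieties with connected fibres. Its \emph{exceptional locus} is the union of its positive-dimensional fibres.

A \emph{Mori fibre space} is a contraction $f\colon X\to Y$ such that $\dim Y<\dim X$, the variety $X$ is $\Q$-factorial and klt, $-K_X$ is $f$-ample and $\rho(X/Y)=1$. In particular, the restriction to a fibre of any line bundle on $X$ is numerically proportional to that of $K_X$. For a morphism $V\to Y$ we put $X_V=X\times_YV$, and $F_v$ is the fibre over a closed point $v\in V$.

\section{Preliminary results}

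We use four standard facts. In the first two, $F$ is a Fano variety.

\begin{enumerate}
\item[(A)] \emph{Cone and basepoint-free theorems} \cite[2.5, 3.3, 3.7]{KM98}. Nef line bundles on $F$ are semiample, and there are finitely many curves $C_j$ such that
\[
\Nef(F)=\{D \mid D\cdot C_j\geq 0 \text{ for all } j\}.
\]
For each face $\sigma$ of $\Nef(F)$ there is a unique contraction $\pi_\sigma\colon F\to G_\sigma$ which pulls back an ample class into the relative interior of $\sigma$. If $\sigma$ is a facet, the exceptional locus $E_\sigma$ is either $F$, or a prime divisor, or of codimension at least two. Accordingly, $\pi_\sigma$ is of fibre, divisorial or flipping \emph{type}.

\item[(B)] \emph{Vanishing} \cite[2.70, 5.22]{KM98}. We have $H^i(\oo)=0$ for $i>0$, on $F$ and on any resolution of $F$. By the exponential sequence, $c_1$ identifies $N^1(F)$ with $H^2(F,\Z)/\text{torsion}$.

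\item[(C)] \emph{Generic topological triviality} \cite[Corollaire 5.1]{Ver76}. A morphism of varieties is a topological fibre bundle, for the Euclidean topology, over a dense open subset of the target.

\item[(D)] \emph{Spreading out} \cite[\S\S 8--9]{EGA}. Let $R\subset\C$ be a finitely generated algebra over a subfield. Any finite collection of projective $\C$-schemes, morphisms, closed subschemes, line bundles and sections is defined over a finitely generated $R$-algebra $A\subset\C$, compatibly with models already given over $R$. After inverting a non-zero element of $A$, the schemes are flat and projective over $A$, and the following properties pass from $\C$ to every geometric fibre over $\Spec A$: being integral, normal, or of a given dimension; being a contraction; ampleness; equality of two closed subsets.
\end{enumerate}

Throughout this section, $f\colon X\to Y$ is a Mori fibre space whose fibres over some dense open set are Fano varieties. As in \cite{CFST16}, this includes the assumption that these fibres are $\Q$-factorial.

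\subsection{The monodromy action and norms}

\begin{definition}
A non-empty open set $U\subset Y$ is \emph{admissible} if it is smooth, $f$ is flat over $U$ with Fano fibres, and $R^2f_*\Q$ is a local system on $U$.
\end{definition}

Admissible sets exist by generic flatness and (C). By (B) and proper base change, the stalk of the local system at $t\in U$ is $N^1(F_t)_\Q$, so $\pi_1(U,t)$ acts on this space. The morphism $f$ is smooth along the smooth locus of $F_t$. Hence $K_{F_t}=K_X|_{F_t}$, and this class is invariant.

\begin{definition}
A \emph{splitting} over an admissible set $U$ is a dominant morphism of varieties $V\to U$ such that $\Pic(X_V)_\Q\to N^1(F_o)_\Q$ is surjective for some $o\in V$.
\end{definition}

Given a splitting, pull the local system back to $V$. The line bundles on $X_V$ give global sections of it which span one stalk. As $V$ is connected, the pull-back is constant and these sections span every stalk. So for $v,w\in V$, parallel transport along any path from $v$ to $w$ is the isomorphism
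\begin{equation}\label{eq_phi}
\begin{gathered}
\phi_{v,w}\colon N^1(F_v)_\Q\longrightarrow N^1(F_w)_\Q,\\
[L|_{F_v}]\longmapsto [L|_{F_w}]\qquad\text{for all } L\in\Pic(X_V).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_norm}
Let $V\to U$ be a splitting.
\begin{enumerate}
\item There is a dense open set $U'\subset U$ such that, for all $t\in U'$, each element of $\pi_1(U',t)$ acts as $\phi_{v,w}$ for some points $v,w\in V$ over $t$.
\item For all $t\in U$ we have $N^1(F_t)_\Q^{\pi_1(U,t)}=\Q K_{F_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the closure in $V$ of a closed point of the generic fibre of $V\to U$. Over a dense open set $U'\subset U$ it is a connected finite \'etale cover $W\to U'$, say of degree $d$. Every loop in $U'$ lifts to a path in $W\subset V$. This proves (1).

The dimension of the invariant subspace does not depend on $t\in U$, so in (2) we may assume $t\in U'$. Let $\alpha\in N^1(F_t)_\Q$ be invariant, and fix $v\in W$ over $t$. After rescaling, $\alpha=[L|_{F_v}]$ for a line bundle $L$ on $X_W$. Any $w\in W$ over $t$ is joined to $v$ by a path in $W$, and this path projects to a loop. Hence $[L|_{F_w}]=\alpha$ as well. If $p\colon X_W\to X_{U'}$ is the projection, then
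\[
(\det p_*L)|_{F_t}\cong\bigotimes_{w\mapsto t}L|_{F_w}
\]
has class $d\alpha$. Since $X$ is $\Q$-factorial, a positive power of $\det p_*L$ extends to a line bundle on $X$. Since $\rho(X/Y)=1$, we conclude that $\alpha\in\Q K_{F_t}$.
\end{proof}

\subsection{The monodromy action and the contractions}

It is convenient to state \cite[Definition 2.8]{CFST16} for a pair of varieties.

\begin{definition}[The group $\Mon$]\label{def_mon}
Let $F$ and $F'$ be Fano varieties of dimension $n$. An isomorphism of lattices $\phi\colon N^1(F)\to N^1(F')$ is a \emph{Mori isomorphism} if the following hold.
\begin{enumerate}
\item[(i)] It respects the line $\Q K$ and, when $n\geq 2$, the form $K^{n-2}\cdot D_1\cdot D_2$.
\item[(ii)] It maps $\Nef(F)$ onto $\Nef(F')$.
\item[(iii)] For each face $\sigma$, the varieties $G_\sigma$ and $G_{\phi(\sigma)}$ are equivalent under flat projective deformations.
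\item[(iv)] For each facet $\sigma$, the contractions $\pi_\sigma$ and $\pi_{\phi(\sigma)}$ have the same type, and $\phi[E_\sigma]=[E_{\phi(\sigma)}]$ if they are divisorial.
\end{enumerate}
Composites and inverses of Mori isomorphisms are Mori isomorphisms. Those from $N^1(F)$ to itself form the group $\Mon(F)$, which contains the image of $\Aut(F)$.
\end{definition}

\begin{lemma}\label{lem_spread}
Over every admissible set $U$ there is a splitting for which all the maps $\phi_{v,w}$ are Mori isomorphisms.
\end{lemma}

\begin{proof}
We may shrink $U$, so by (C) we assume that it is affine and that $R^2f_*\Z$ is locally constant on it. The family $X_U\to U$ comes from a projective family $\mathcal X\to\Spec R$ of varieties over a countable algebraically closed field $k\subset\C$. Since $k$ is countable, we can embed $R$ in $\C$ over $k$. This embedding is a closed point of $U$, with fibre $F=\mathcal X\otimes_R\C$.

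Apply (D) to the following finite collection of data on $F$, given by (A):
\begin{itemize}
\item the curves $C_j$;
\item the contractions $\pi_\sigma\colon F\to G_\sigma$, with an ample line bundle $H_\sigma$ on each $G_\sigma$;
\item the exceptional loci $E_\sigma$ of the facets and, in the divisorial case, a section of a line bundle $M_\sigma$ whose divisor is $m_\sigma E_\sigma$, with $m_\sigma>0$.
\end{itemize}
As a model of $E_\sigma$ we take the exceptional locus of the model of $\pi_\sigma$. The formation of this closed set commutes with passage to fibres.

Let $A\supset R$ be the resulting ring and put $V=\Spec(A\otimes_k\C)$. This is a variety because $k$ is algebraically closed, and it dominates $U$. The inclusion $A\subset\C$ defines a point $o\in V$ with $F_o=F$. We add a subscript $v$ to denote the data induced on $F_v$. The line bundles $\pi_\sigma^*H_\sigma$ extend to $X_V$. Their classes generate the cone $\Nef(F)$, so they span $N^1(F)_\Q$. Thus $V\to U$ is a splitting.

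It suffices to check that $\phi=\phi_{o,v}$ is a Mori isomorphism for each $v$. Being a parallel transport for $R^2f_*\Z$, it is an isomorphism of lattices by (B). We now use \eqref{eq_phi}.

(i) The canonical classes are restrictions of $K_X$, and intersection numbers are constant in flat families.

(ii) The classes $\phi[\pi_\sigma^*H_\sigma]=[\pi_{\sigma,v}^*H_{\sigma,v}]$ are nef, so $\phi(\Nef(F))\subset\Nef(F_v)$. Conversely, if $\phi(D)$ is nef, then $D\cdot C_j=\phi(D)\cdot C_{j,v}\geq0$ for all $j$, so $D$ is nef.

(iii) By (ii), the contraction $\pi_{\sigma,v}$ pulls back the ample class $H_{\sigma,v}$ into the relative interior of the face $\phi(\sigma)$. Hence it is $\pi_{\phi(\sigma)}$. Its target $G_{\sigma,v}$ lies in the same flat family over $V$ as $G_\sigma$.

(iv) The exceptional locus of $\pi_{\sigma,v}$ is $E_{\sigma,v}$. It has the same dimension as $E_\sigma$, so the types agree. In the divisorial case, the chosen section of $M_{\sigma,v}$ vanishes exactly on the prime divisor $E_{\sigma,v}$. It does so with multiplicity $m_\sigma$, because the anticanonical degrees of $M_{\sigma,v}$ and $E_{\sigma,v}$ do not depend on $v$. Therefore $m_\sigma\phi[E_\sigma]=[M_{\sigma,v}]=m_\sigma[E_{\sigma,v}]$.
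\end{proof}

Call an admissible set $U$ \emph{good} if $\pi_1(U,t)$ acts through $\Mon(F_t)$ for every $t\in U$.

\begin{theorem}\label{thm_monodromy}
Every admissible set $U$ contains a good one, and
\[
N^1(F_t)_\Q^{\pi_1(U,t)}=\Q K_{F_t}\qquad\text{for all } t\in U.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem_norm} to the splitting of Lemma \ref{lem_spread}. If $v$ and $w$ lie over $t$, then $F_v=F_w=F_t$ and $\phi_{v,w}\in\Mon(F_t)$. So $U'$ is good.
\end{proof}

\begin{definition}[Fibre-like]\label{def_fibrelike}
A Fano variety is \emph{fibre-like} if it is isomorphic to the fibre of a Mori fibre space over a point of a good open set.
\end{definition}

\begin{remark}
For terminal $F$, \cite[Definition 2.14]{CFST16} asks that $F$ be a fibre over the set $U'_f$ of \cite[Theorem 2.12]{CFST16}. This is a smooth open set over which $f$ is flat with terminal Fano fibres, and on which the spaces $N^1(F_t)_\Q=H^2(F_t,\Q)$ form a local system with monodromy in $\Mon(F_t)$. So $U'_f$ is good. The necessary conditions below therefore apply to every fibre over $U'_f$, even if the good set constructed above is smaller. In the other direction, for the fibration of Theorem \ref{thm_suff} the set $U'_f$ is the whole base when $F$ is terminal. Thus we prove the criteria in the sense of \cite{CFST16}.
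\end{remark}

\section{Criteria for fibre-likeness}

\subsection{The three criteria}

We first recall the lemma of Borel and Serre, with its classical proof (cf.\ \cite[Lemme 5.11]{BS64}, and \cite{Bri15} for arbitrary fields).

\begin{lemma}[Borel--Serre]\label{lem_BS}
A complex linear algebraic group has a finite subgroup which meets every connected component.
\end{lemma}

\begin{proof}
A maximal compact subgroup $K$ meets every component. By the conjugacy of maximal tori, so does the normaliser $N$ in $K$ of a maximal torus $T\subset K$. The group $N/T$ is finite, say of order $m$. The class of the extension $N$ in $H^2(N/T,T)$ is killed by $m$. As $T$ is divisible, it comes from $H^2(N/T,T[m])$. So $N$ contains an extension of $N/T$ by the finite group $T[m]$, and this subgroup meets every component.
\end{proof}

\begin{theorem}[Sufficient criterion]\label{thm_suff}
Let $F$ be a Fano variety with $N^1(F)_\Q^{\Aut(F)}=\Q K_F$. Then there is a Mori fibre space $f\colon X\to Y$ over a smooth projective curve such that all fibres are isomorphic to $F$ and $Y$ is good. In particular, $F$ is fibre-like. If $F$ is terminal, so is $X$.
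\end{theorem}

\begin{proof}
The group $\Aut(F)$ is linear algebraic, being the stabiliser of $F$ in a pluri-anticanonical embedding. Its identity component acts trivially on $H^2(F,\Q)$. By Lemma \ref{lem_BS} there is thus a finite subgroup $\Gamma\subset\Aut(F)$ with $N^1(F)_\Q^\Gamma=\Q K_F$.

Let $Y$ be a smooth projective curve of genus $g=|\Gamma|$. Its fundamental group maps onto the free group of rank $g$, hence onto $\Gamma$. Let $C\to Y$ be the corresponding finite \'etale cover, and put
\[
f\colon X=(F\times C)/\Gamma\longrightarrow C/\Gamma=Y.
\]
The diagonal action is free. So $X$ is projective and klt, it is terminal if $F$ is, and $-K_X$ is $f$-ample. Moreover, $f$ is a holomorphic fibre bundle with fibre $F$ and monodromy in $\Gamma$.

Let $\tilde F\to F$ be a projective resolution. As $H^1(\tilde F,\oo_{\tilde F})=0$, we have $\Pic(\tilde F\times C)=\Pic(\tilde F)\oplus\Pic(C)$ \cite[Exercise III.12.6]{Har77}. Pushing forward, we see that every Weil divisor on $F\times C$ is linearly equivalent to $D\times C+F\times B$, for some divisors $D$ on $F$ and $B$ on $C$. Hence $F\times C$ is $\Q$-factorial, and so is its finite quotient $X$ \cite[Lemma 5.16]{KM98}. It also follows that $N^1(X)_\Q$ injects into
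\[
N^1(F\times C)_\Q^\Gamma=\Q K_F\oplus N^1(C)_\Q .
\]
So $N^1(X)_\Q$ is spanned by $K_X$ and the class of a fibre, and $\rho(X/Y)=1$.
\end{proof}

\begin{theorem}[Necessary criterion]\label{thm_nec}
If a Fano variety $F$ is fibre-like, then $\dim N^1(F)_\Q^{\Mon(F)}\leq 1$.
\end{theorem}

\begin{proof}
Write $F=F_t$, with $t$ in a good set $U$. By Theorem \ref{thm_monodromy},
\[
N^1(F)_\Q^{\Mon(F)}\subset N^1(F)_\Q^{\pi_1(U,t)}=\Q K_F.\qedhere
\]
\end{proof}

\begin{theorem}[Rigid case]\label{thm_rigid}
A rigid Fano variety $F$ is fibre-like if and only if $N^1(F)_\Q^{\Aut(F)}=\Q K_F$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{thm_suff}. For the other, let $F=F_t$ with $t$ in an admissible set $U$. Consider the $U$-scheme $I=\Isom_U(F\times U,X_U)$, which is open in a relative Hilbert scheme, and its point $\mathrm{id}_F$ over $t$.

We claim that $I\to U$ is smooth at this point. Let $B'\to B$ be a surjection of local Artin $\C$-algebras with one-dimensional kernel. The flat liftings to $B'$ of a deformation of $F$ over $B$, up to isomorphisms which are the identity over $B$, form a torsor under the space of first-order deformations of $F$, if any exist \cite[III.2.1]{Ill71}. This space is zero. So every isomorphism over $B$ between two deformations of $F$ over $B'$ lifts to $B'$, which is the infinitesimal criterion for the claim.

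A small open neighbourhood $V\subset I$ of $\mathrm{id}_F$ is therefore a variety dominating $U$, and $X_V\cong F\times V$. This is a splitting in which every $\phi_{v,w}$ is induced by an isomorphism $F_v\cong F\cong F_w$. Take $U'$ as in Lemma \ref{lem_norm}(1) and $s\in U'$. Then $F_s\cong F$, and $\pi_1(U',s)$ acts through $\Aut(F_s)$. Lemma \ref{lem_norm}(2), applied over $U'$, gives
\[
\Q K_{F_s}\subset N^1(F_s)_\Q^{\Aut(F_s)}\subset N^1(F_s)_\Q^{\pi_1(U',s)}=\Q K_{F_s}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\subsection{Rigidity in the singular case}

We finally justify Remark \ref{rem_rigid}. Here $T_F$ is the tangent sheaf, so $H^1(F,T_F)$ classifies only the locally trivial first-order deformations. It can vanish while the singularities of $F$ vary in moduli.

\begin{example}\label{ex_cones}
For a smooth cubic form $c\in\C[x_1,\dots,x_5]$, let $Z_c=\{c=0\}\subset\pp^5$ be the cone over the corresponding cubic threefold, with vertex $x=[1:0:\dots:0]$. Fix a general pencil of cubic forms, let $c,c'$ be two general members of it, and put
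\[
F=Z_c\times Z_{c'}.
\]
We show that $F$ is a terminal fibre-like Fano variety with $H^1(F,T_F)=0$ and $\dim N^1(F)_\Q^{\Aut(F)}=2$.

\smallskip
\emph{Fibre-likeness.} Let $S\subset\pp^5\times\pp^1$ be the total space of the pencil of cones. It is singular exactly along $\{x\}\times\pp^1$. Blowing up this curve resolves $S$, with one exceptional divisor of discrepancy $4-3=1$. The same holds for the blow-up of $Z_c$ at $x$. Hence $S\times S$ and $F$ are terminal. They are local complete intersections which are smooth in codimension three, so they are locally factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA2}. Both are Fano by adjunction. By the Lefschetz hyperplane theorem and the K\"unneth formula, the hyperplane classes form bases of $H^2(S\times S,\Q)\cong\Q^4$ and $H^2(F,\Q)\cong\Q^2$.

The involution $\iota$ exchanging the two factors of $S\times S$ is free in codimension one. So $X=(S\times S)/\iota$ is $\Q$-factorial and klt \cite[5.16, 5.20]{KM98}, with $-K_X$ ample and $\rho(X)=2$. Thus
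\[
X\longrightarrow \operatorname{Sym}^2\pp^1=\pp^2
\]
is a Mori fibre space. Its fibre over the general point $\{c,c'\}$ is $F$, which is fibre-like by Theorem \ref{thm_monodromy}.

\smallskip
\emph{Automorphisms.} The two rays of $\Nef(F)$ correspond to the two projections. An automorphism exchanging them would give $Z_c\cong Z_{c'}$. Comparing the tangent cones at the vertices, $c$ and $c'$ would be projectively equivalent. But cubic threefolds form a $\pp^{34}$ and $\dim\PGL_5=24$. So the equivalent pairs lie in a proper closed subset of $\pp^{34}\times\pp^{34}$, which $(c,c')$ avoids. Hence $\Aut(F)$ acts trivially on $N^1(F)$.

\smallskip
\emph{Vanishing.} Write $Z=Z_c$. Let $J\subset\C[x_0,\dots,x_5]$ be the ideal generated by the partial derivatives of $c$, and let $\mathcal J=J\oo_Z$. There is an exact sequence
\[
0\to T_Z\to T_{\pp^5}|_Z\to\mathcal J(3)\to0,
\]
and $H^1(T_{\pp^5}|_Z)=0$ by the Euler sequence. The ideal $J$ contains $c$, and it is saturated because $x_0$ is not a zero divisor modulo $J$. So every section of $\mathcal J(3)$ is represented by a cubic $\sum\ell_i\,\partial c/\partial x_i$ with $\ell_i$ linear. This is the image of the vector field $\sum\ell_i\,\partial/\partial x_i$. Hence $H^1(Z,T_Z)=0$. Since also $H^1(Z,\oo_Z)=0$, the K\"unneth formula gives $H^1(F,T_F)=0$.
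\end{example}

\end{document}
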